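\documentclass[11pt]{amsart}
\usepackage{fullpage, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title[Uniqueness of conditional expectations]{A short proof of the Akemann-Sherman theorem\\on conditional expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Akemann and Sherman that a singly-generated maximal abelian *-subalgebra of a semifinite von Neumann algebra admits just one conditional expectation exactly when it contains abelian projections with sum 1. A single Baire category argument produces both the extra expectations and the singular state extensions that appear in their theorem.
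\end{abstract}

\maketitle

\section{Introduction}

We fix a von Neumann algebra $\N$ and a maximal abelian *-subalgebra (MASA) $\A$ of $\N$. By a \textit{conditional expectation} (CE) we mean a linear contraction from $\N$ to $\A$ that fixes $\A$ pointwise; weak* continuity is not required. Such maps always exist, and our subject is their uniqueness.

Kadison and Singer (\cite{KS}) found that the CE is unique for a discrete MASA in $\B(\ell^2)$, but not for a continuous one. Akemann and Sherman (\cite[Theorem 4.6]{AS}) treated every singly-generated MASA in a semifinite algebra. They showed that the CE is unique exactly when $\A$ contains abelian projections with sum 1, and exactly when no normal state of $\A$ extends to a singular state of $\N$. We reprove their theorem in full as Theorem \ref{T:main}. Later Popa and Vaes (\cite[Theorem 3.3]{PV}) obtained singular CEs for algebras with separable predual, including those of type III, which we do not consider.

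The proof in \cite{AS} first shows that a unique CE is normal, using pavings and a theorem on weak* convergent sequences in $\N^*$ (\cite{ADG}). It then treats types I and II separately. Along the way it needs the structure theory of normal and faithful CEs, the correspondence between CEs and states centralized by $\A$, the division of a MASA into equivalent projections, and the fact that weak* cluster points of sequences of singular functionals are singular (\cite{Ak}).

The proof below uses none of these, and has two steps. If $\A$ lacks the required abelian projections, then on some corner its normal states have normal extensions with arbitrarily small support (Theorem \ref{T:small}). The main point is that a normal state of an abelian algebra is a vector state in any faithful normal representation, however small. Given such extensions, Baire's theorem yields positive operators $x_n$ with $\sum x_n \leq 1$, each of which is sent to 1 by some CE (Theorem \ref{T:baire}). Nonuniqueness and singular extensions both follow at once.

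Several ingredients have precedents. Extensions with small support are built from matrix units in the $\text{II}_1$ case in \cite[Lemma 4.3]{AS}, following suggestions of Popa; see also \cite{P1}. Prescribing a value of a CE by injectivity is a known device (compare \cite[Theorem 3.16]{PZ}), and so is averaging over unitaries to find an element of finite trace in a relative commutant. For the continuous MASA in $\B(\ell^2)$, an explicit operator of Anderson (\cite{An}) plays a role like that of our $x_n$. The category argument is in the spirit of the usual proof of the Vitali-Hahn-Saks theorem.

\section{Background} \label{S:back}

We write $c(p)$ for the central support of a projection $p$, and $s(\varphi)$ for the support of a normal state $\varphi$. A state is \textit{singular} if it dominates no nonzero normal positive functional. Equivalently, each nonzero projection has a nonzero subprojection on which the state vanishes (\cite[Theorems III.2.14 and III.3.8]{T}).

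The center of $\N$ is contained in $\A$. For a projection $p \in \A$, the algebra $p\A$ is a MASA in $p\N p$, so $p$ is abelian (in $\N$) if and only if $p\N p = p\A$. To \textit{compress} by $p$ is to replace $\A \subseteq \N$ with $p\A \subseteq p\N p$.

Apart from Baire's theorem for compact Hausdorff spaces and basic properties of traces, we use the following classical facts.

\begin{theorem} \label{T:facts} ${}$
\begin{enumerate}
\item Every CE is positive and $\A$-bimodular $($\cite[Theorem 1]{To}$)$.
\item A linear contraction from a subspace of a Banach space into $\A$ extends to a linear contraction from the whole space into $\A$ $($\cite{H}$)$. In particular, CEs exist.
\item Commuting continuous affine self-maps of a nonempty compact convex set in a Hausdorff locally convex space have a common fixed point $($Markov-Kakutani, \cite[Theorem V.10.1]{C}$)$.
\item If $\A$ has a faithful normal state, then in any faithful normal representation of $\A$, every normal state is a vector state.
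\end{enumerate}
\end{theorem}

\begin{proof}
We recall the argument for (4). Take a maximal family of unit vectors $\eta_i$ whose vector states on $\A$ have orthogonal supports. These supports add to 1 and are countable in number, so $\eta = \sum 2^{-i}\eta_i$ induces a faithful normal positive functional $\mu$ on $\A$. Identify $\A$ with $L^\infty(\mu)$ and $\overline{\A\eta}$ with $L^2(\mu)$. A normal state has a density $h \in L^1(\mu)_+$, and $h^{1/2}$ is the required vector.
\end{proof}

\section{Small extensions imply nonuniqueness}

Say that a normal state $\psi$ of $\A$ has \textbf{small extensions} if
$$\inf \{\omega(s(\varphi)) \mid \varphi \text{ is a normal state of } \N, \ \varphi|_\A = \psi\} = 0, \qquad \omega \in \N_*^+.$$
In other words, $\psi$ has a net of normal state extensions whose supports tend $\sigma$-strongly to 0.

\begin{theorem} \label{T:baire}
Suppose that $\A_*$ is separable and that every normal state of $\A$ has small extensions. Then there are positive operators $x_1, x_2, \ldots \in \N$ with $\sum x_m \leq 1$, and CEs $E_1, E_2, \ldots$, such that $E_n(x_m) = \delta_{mn}1$ for all $m$ and $n$.
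\end{theorem}

\begin{proof}
List a countable norm dense set of normal states of $\A$ as $\psi_1, \psi_2, \ldots$, repeating each one infinitely often. Since $\A$ is abelian,
\begin{equation} \label{E:norm}
\|a\| = \limsup_k |\psi_k(a)|, \qquad a \in \A.
\end{equation}

Let $X$ be the set of sequences $(x_m)$ in $\N_+$ whose partial sums are all at most 1. It is a nonempty compact Hausdorff space in the product of the weak* topologies. For $n,k \geq 1$, the set
$$U_{n,k} = \{(x_m) \in X \mid \varphi(x_n) > 1 - 1/k \text{ for some normal state extension } \varphi \text{ of } \psi_k\}$$
is open. It is also dense. Indeed, given $(x_m) \in X$ and a normal state extension $\varphi$ of $\psi_k$ with support $e$, put
$$y_m = (1-e)x_m(1-e) + \delta_{mn}e.$$
Then $(y_m) \in X$ and $\varphi(y_n) = 1$, so $(y_m) \in U_{n,k}$. As $e \to 0$ $\sigma$-strongly, $y_m \to x_m$ for each $m$.

By Baire's theorem some $(x_m)$ lies in every $U_{n,k}$. Fix $n$, and choose states $\varphi_k$ extending $\psi_k$ with $\varphi_k(x_n) \to 1$. For $a \in \A$ and $\lambda \in \mathbb{C}$, \eqref{E:norm} gives
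\begin{equation} \label{E:contract}
\|a + \lambda 1\| = \limsup_k |\psi_k(a) + \lambda| = \limsup_k |\varphi_k(a + \lambda x_n)| \leq \|a + \lambda x_n\|.
\end{equation}
Thus $a + \lambda x_n \mapsto a + \lambda 1$ is a well-defined contraction from $\A + \mathbb{C}x_n$ to $\A$. By Theorem \ref{T:facts}(2) it extends to a CE $E_n$, and $E_n(x_n) = 1$. For $m \neq n$ we have $0 \leq x_m \leq 1 - x_n$, so $E_n(x_m) = 0$.
\end{proof}

\begin{corollary} \label{T:singular}
Under the hypotheses of Theorem \ref{T:baire}, every state $\psi$ of $\A$ extends to a singular state of $\N$.
\end{corollary}

\begin{proof}
Any weak* cluster point $\varphi$ of $\{\psi \circ E_n\}$ is a state extending $\psi$. Set $x_0 = 1 - \sum_{m \geq 1} x_m$. For each $m \geq 0$ we have $E_n(x_m) = 0$ when $n > m$, so $\varphi(x_m) = 0$. A normal positive functional dominated by $\varphi$ therefore vanishes at $\sum_{m \geq 0} x_m = 1$, and is zero.
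\end{proof}

\section{MASAs in semifinite algebras}

To find small extensions we need small projections with central support 1. The following lemma, an elementary relative of the halving results in \cite{K}, supplies them when the trace is finite.

\begin{lemma} \label{T:halve}
If $\A$ contains no nonzero abelian projection, then every projection $p \in \A$ dominates orthogonal projections $q,r \in \A$ with $c(q) = c(r) = c(p)$.
\end{lemma}

\begin{proof}
By Zorn's lemma there is a maximal pair $(q,r)$ of orthogonal projections in $p\A$ with $c(q) = c(r)$. Suppose that $p' = p(1 - c(q))$ is nonzero. Then $p'\N p' \neq p'\A$, so some projection $g$ in the MASA $p'\A$ is not central in $p'\N p'$. This means that $g\N(p'-g) \neq 0$, so $z = c(g)c(p'-g) \neq 0$. The pair $(q + zg,\, r + z(p'-g))$, whose members both have central support $c(q) + z$, contradicts maximality. Hence $p \leq c(q)$, as required.
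\end{proof}

\begin{theorem} \label{T:small}
Let $\N$ be semifinite, and suppose that 1 is not a sum of abelian projections from $\A$. Then there is a nonzero projection $p \in \A$ such that $p\A$ has a faithful normal state, and every normal state of $p\A$ has small extensions to $p\N p$.
\end{theorem}

\begin{proof}
Fix a faithful normal semifinite trace $\tau$ on $\N$. We obtain $p$ from three compressions. First compress by the complement of a maximal orthogonal family of abelian projections in $\A$, so that $\A$ contains no nonzero abelian projection. Next compress by the support of a normal state of $\A$, so that $\A$ has a faithful normal state. Finally, if $\A$ contains a nonzero projection of finite trace, compress by it; if not, compress by the central support of a nonzero projection of finite trace in $\N$. Now one of the following holds:
\begin{enumerate}
\item[(a)] $\tau(1) < \infty$;
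\item[(b)] $\tau$ is infinite on all nonzero projections of $\A$, but finite on some projection of $\N$ with central support 1.
\end{enumerate}

Let $\psi$ be a normal state of $\A$, and let $f \in \N$ be any projection with $c(f) = 1$. The left action of $\N$ on $L^2(\N,\tau)f$ is normal and faithful. By Theorem \ref{T:facts}(4), there is a unit vector $\xi = \xi f$ whose vector state $\varphi$ on $\N$ extends $\psi$. The projection $e = s(\varphi)$ is the left support of $\xi$. It is equivalent to the right support of $\xi$, which lies under $f$. Therefore
\begin{equation} \label{E:trace}
\tau(e) \leq \tau(f).
\end{equation}

In case (a), apply Lemma \ref{T:halve} repeatedly, starting from 1 and keeping the piece of smaller trace each time. This gives projections $f$ with $c(f) = 1$ and $\tau(f) \to 0$. By \eqref{E:trace} the corresponding supports $e$ tend to 0 in trace, and hence $\sigma$-strongly, since $\tau$ is finite and faithful.

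In case (b), choose $f$ with $\tau(f) < \infty$. For each unitary $u \in \A$, the state $\varphi(u^* \cdot u)$ also extends $\psi$, and its support is $ueu^*$. Let $C \subseteq \N_+$ be the weak* closed convex hull of these supports. Since $\tau$ is weak* lower semicontinuous, \eqref{E:trace} gives $\tau \leq \tau(f)$ on $C$. By Theorem \ref{T:facts}(3), some $a \in C$ is fixed under conjugation by all unitaries of $\A$, and so belongs to $\A$. For $t > 0$ the spectral projection $1_{(t,\infty)}(a) \in \A$ has finite trace, so it is zero. Thus $0 = a \in C$, and $\inf_u \omega(ueu^*) = 0$ for every $\omega \in \N_*^+$.
\end{proof}

\begin{theorem}$($\cite[Theorem 4.6]{AS}$)$ \label{T:main}
For a singly-generated MASA $\A$ in a semifinite von Neumann algebra $\N$, these conditions are equivalent:
\begin{enumerate}
\item $\A$ contains a family $\{p_t\}$ of abelian projections with sum 1 (which forces $\N$ to be of type I);
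\item every state of $\N$ whose restriction to $\A$ is normal is itself normal;
\item no singular state of $\N$ has normal restriction to $\A$;
\item there is exactly one CE from $\N$ onto $\A$, and it is normal and faithful;
\item there is exactly one CE from $\N$ onto $\A$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2): Let $\varphi$ be a state with $\varphi|_\A$ normal. Since $p_t \N p_t \subseteq \A$, the functional $\varphi(p_t \cdot p_t)$ is normal. The inequality $|\varphi(xp_t)|^2 \leq \varphi(p_t x^*x p_t)$ then shows that $\varphi(\cdot\, p_t)$ is $\sigma$-strongly continuous, hence normal. As $q$ runs through the finite sums of the $p_t$, we have $\|\varphi - \varphi(\cdot\, q)\| \leq \varphi(1-q)^{1/2} \to 0$. So $\varphi$ is normal.

(1) $\Rightarrow$ (4): We argue as in \cite[Theorem 4.1]{AS}. Any CE $E$ satisfies $p_t E(x) = E(p_t x p_t) = p_t x p_t$, because $p_t x p_t \in \A$. Hence $E(x) = \sum p_t x p_t$, and this map is normal and faithful.

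(2) $\Rightarrow$ (3) and (4) $\Rightarrow$ (5): These are immediate.

(3) $\Rightarrow$ (1) and (5) $\Rightarrow$ (1): Suppose that (1) fails, and take $p$ from Theorem \ref{T:small}. The algebra $p\A$ is singly-generated and has a faithful normal state $\mu$. Polynomials in a generator and its adjoint are dense in $L^1(\mu) = (p\A)_*$, so this predual is separable. Thus Theorem \ref{T:baire} and Corollary \ref{T:singular} apply to $p\A \subseteq p\N p$.

The corollary extends $\mu$ to a singular state $\varphi$ of $p\N p$. Then $\varphi(p \cdot p)$ is a singular state of $\N$ with normal restriction to $\A$, so (3) fails. The theorem gives distinct CEs $E_n : p\N p \to p\A$. With $E : \N \to \A$ any CE, the maps
$$x \mapsto E_n(pxp) + (1-p)E(x)$$
are distinct CEs from $\N$ onto $\A$, so (5) fails.
\end{proof}

Single generation was used only to make $(p\A)_*$ separable. Some such hypothesis is needed, since the ultrapower of a singular MASA in a $\text{II}_1$ factor has a unique CE (\cite[Theorems 0.1 and 1.2]{P2}).

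The proof also recovers \cite[Corollary 4.7]{AS}, in a slightly sharper form.

\begin{corollary} \label{T:pure}
Let $\A$ be a singly-generated MASA in a semifinite algebra $\N$, and suppose that the conditions of Theorem \ref{T:main} fail. Then there is a nonzero projection $p \in \A$ such that every state $\psi$ of $\A$ with $\psi(p) = 1$, and in particular every such pure state, has infinitely many state extensions to $\N$.
\end{corollary}

\begin{proof}
In the notation of the last proof, the states $x \mapsto \psi(E_n(pxp))$ extend $\psi$. They are distinguished by the operators $x_m \in p\N p$ of Theorem \ref{T:baire}.
\end{proof}

\begin{remark}
An inequality like \eqref{E:contract} also answers the question in \cite[Section 2]{AS} of whether the continuous MASA $\A = L^\infty(\mathbb{T}) \subset \B(L^2(\mathbb{T}))$ has an improper CE. Every \textit{proper} CE $E$ is a pointwise weak* limit of maps $x \mapsto \sum_{p \in F} pxp$, with $F$ a finite partition of 1 in $\A$. Let $J$ be complex conjugation on $L^2(\mathbb{T})$. The transpose $x^{T} = Jx^*J$ is weak* continuous, commutes with these maps, and fixes $\A$ pointwise, so $E(x^{T}) = E(x)$. If $P$ is the projection onto the closed span of $\{z^n\}_{n \geq 1}$, then $P + P^{T} \leq 1$, and therefore $E(P) \leq 1/2$.

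On the other hand, $z^{-n}(a + \lambda P)z^n \to a + \lambda 1$ strongly for $a \in \A$ and $\lambda \in \mathbb{C}$, so $\|a + \lambda 1\| \leq \|a + \lambda P\|$. By Theorem \ref{T:facts}(2) some CE sends $P$ to 1, and this CE is improper.
\end{remark}

\end{document}
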